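\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\EF}{EFVect}
\DeclareMathOperator{\FT}{FTVect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
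\newcommand{\fU}{\mathfrak U}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bG}{\mathbf G}
\newcommand{\HOM}{\mathcal Hom}
\newcommand{\END}{\mathcal End}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Nori-uniformization of tame stacks is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To a finitely presented algebra $R$ in characteristic $p$ we attach the stack of $p$-th roots of a smooth curve on a smooth projective surface, and we compute its Nori fundamental group. The stack is Nori-uniformizable if and only if $R$ has a nonzero finite dimensional module. It follows that Nori-uniformizability is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to prove that, in positive characteristic, no algorithm can decide whether a smooth tame orbifold is the quotient of a scheme by a finite group scheme.

The question goes back to Fenchel's problem, which asks for a Galois cover of a projective manifold with prescribed ramification (see \cite{namba}). Equivalently, one asks whether a stack of roots has a finite \'etale cover by a scheme. For complex curves the answer is known (see \cite{BN}). In general, Noohi \cite{noohi} showed that a Deligne--Mumford stack has such a cover by an algebraic space exactly when its stabilizers inject into its \'etale fundamental group.

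In characteristic $p$, \'etale covers cannot remove a stabilizer $\mu_p$. Biswas and Borne \cite{BB} therefore call a stack \emph{Nori-uniformizable} if it carries a torsor under a finite group scheme whose total space is an algebraic space. For proper stacks they characterize this property by the existence of enough essentially finite vector bundles. In \cite{BB2} they ask when a torsor with prescribed ramification exists, and for abelian groups they give an answer in terms of parabolic bundles, later extended by Ahlqvist \cite{ahlqvist}. The general criterion of \cite{BB} does not bound the rank of the bundles one has to look for, so it leaves open whether uniformizability can be tested. We show that it cannot, already for one smooth curve on a surface.

Let $k$ be an algebraically closed field of characteristic $p>0$, let $R$ be a finitely presented associative $k$--algebra, and put $n=3p+3$. We define a restricted Lie algebra $L$ which is a central extension of $\fsl_n(R)$. Our main result, Theorem \ref{thm:main}, produces a smooth projective surface $X$ with trivial Nori fundamental group and a smooth connected curve $D\subset X$ such that the essentially finite vector bundles on $\fX=\sqrt[p]{D/X}$ are exactly the finite dimensional restricted representations of $L$:
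$$\EF\fX\,\simeq\,\Rep L\, .$$
If $R$ has a nonzero finite dimensional module, then $\fX$ is Nori-uniformizable. If it has none, then every finite torsor on $\fX$ is trivial. The category $\Rep L$ is also realized on a simply connected smooth projective surface.

With a theorem of Bridson and Wilton \cite{BW}, this gives Theorem \ref{thm:undec}. For every prime $p$, Nori-uniformizability of such stacks over $\overline{\mathbb F}_p$ is undecidable, and the order of a uniformizing group has no computable bound. Triviality of the Nori fundamental group of a simply connected smooth projective surface is undecidable as well. By letting $R$ vary, we also find that neither property is constructible in smooth projective families (Example \ref{ex:torus}).

The proof has three parts. Section \ref{sec:lef} contains a Lefschetz theorem for stacks of roots on surfaces inside a quasi-projective variety with small boundary. It adapts the arguments of Biswas--Holla \cite{BH} and Langer \cite{langer} for hypersurfaces in smooth projective varieties.

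Section \ref{sec:gerbe} contains the main idea. We encode a presentation of $R$ in a \emph{non-constant} finite flat group scheme $\bG$ over a flag variety. A single fibre of $\bG$ only knows the products of two generators of $R$. But a representation of $\bG$ on a trivial bundle makes all the fibres act on one vector space, and together they generate a representation of $L$. The algebra used here is a Lie version of the finite presentation of Steinberg groups by Krsti\'c and McCool \cite{KM}.

In Section \ref{sec:unif} we pass from the classifying stack of $\bG$ to a surface. The method is that of Godeaux and Serre \cite{serre}, in the form given to it for stacks by Kresch and Vistoli \cite{KV}. For a constant group it was used by Bassan \cite{bassan} to realize every \emph{finite} group scheme as a Nori fundamental group.

Our construction is purely inseparable. It says nothing about Fenchel's problem in characteristic zero, or about ramification indices prime to $p$.

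\section{Preliminaries}

The base field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, and ``simply connected'' refers to the \'etale fundamental group. The letter $F$ denotes the absolute Frobenius. A vector bundle $\cV$ on a stack $\fX$ is \emph{$F$--trivial} if $F^{m*}\cV$ is trivial for some $m\geq0$. These bundles form a full subcategory $\FT\fX$ of $\Vect\fX$.

For fundamental gerbes we follow \cite{BV}. A proper, connected and reduced algebraic stack $\fX$ has a Nori fundamental gerbe $\pi_{\fX/k}$, whose representations form the category $\EF\fX$ of essentially finite vector bundles \cite[\S 5, \S 7]{BV}. Thus a bundle is essentially finite if and only if it is associated with a torsor under a finite group scheme, and $\pi_{\fX/k}$ is trivial if and only if all such bundles are trivial.

A \emph{pair} $(X,D)$ consists of a smooth variety and a smooth, possibly empty, divisor. Its \emph{stack of roots} $\varphi:\fX=\sqrt[p]{D/X}\lra X$ classifies $p$-th roots of the line bundle $\cO(D)$ with its canonical section. It is a smooth tame stack, isomorphic to $X$ away from $D$, with stabilizer $\mu_p$ along $D$. Since $F^*D=pD$, there is a morphism
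$$\rho\,:\,X\lra\fX\qquad\text{with}\qquad\varphi\rho=F\, ,\quad\rho\varphi\simeq F\, .$$
In particular $\cV$ is $F$--trivial if and only if $\rho^*\cV$ is. We call a connection with logarithmic poles along $D$ \emph{dormant} if its curvature and $p$--curvature vanish. The morphism $\rho$ is finite and faithfully flat, and $\rho^*$ identifies vector bundles on $\fX$ with vector bundles on $X$ endowed with a dormant connection (Proposition \ref{prop:cartier}).

The second part of the next lemma is the case of \cite[Theorem 4.11]{BB} that we need.

\begin{lemma}\label{lem:basic}
Let $(X,D)$ be a pair with $X$ projective.
\begin{enumerate}
\item If $X$ is simply connected, then $\EF\fX=\FT\fX$.
\item Assume that $D$ is connected and let $x\in D(k)$. Then $\fX$ is Nori-uniformizable if and only if the stabilizer at $x$ acts nontrivially on the fibre of some essentially finite bundle.
\end{enumerate}
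\end{lemma}

\begin{proof}
(1) A trivialization of $F^{m*}\cV$ reduces the structure group of $\cV$ to the $m$-th Frobenius kernel of the general linear group, which is finite. Conversely, if $\cV$ is associated with a finite torsor, so is $\rho^*\cV$. As $X$ is simply connected, the latter torsor reduces to an infinitesimal group, so $\rho^*\cV$ is $F$--trivial.

(2) The total space of a torsor under a finite group scheme $G$ is an algebraic space if and only if all stabilizers inject into $G$. In that case the regular representation gives the required bundle. Conversely, the weights of $\mu_p$ on a vector bundle are constant along $D$, and a nontrivial morphism $\mu_p\to G$ is injective.
\end{proof}

For a restricted Lie algebra $L$, we write $\Rep L$ for the tensor category of its finite dimensional restricted representations. We will use that actions of a finite locally free group scheme of height one, with locally free Lie algebra, are the same as actions of this restricted Lie algebra \cite[VII$_{\mathrm A}$, \S 7]{SGA3}.

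\section{Restriction of vector bundles to a surface}\label{sec:lef}

In this section $M$ is a projective variety of dimension $N\geq3$, with a fixed projective embedding. We are given a pair $(U,\Delta)$, where $U$ is open in $M$ and $M\setminus U$ has codimension at least $3$. Its stack of roots is denoted by $\fU$, and $\Omega=\Omega^1_U(\log\Delta)$.

\subsection{Admissible surfaces}

Say that a vector bundle on $U$ is \emph{bounded by $b$} if it is a subbundle of a finite direct sum of copies of $\cO(b)$. It is then bounded by every larger integer. Dualizing a presentation of $\Omega^\vee$, we find an integer $c\geq0$ and an exact sequence of vector bundles
\begin{equation}\label{eq:c}
0\lra\Omega\lra\cO(c_0)^{\oplus r}\lra\mathcal Q\lra0
\end{equation}
with $c_0\leq c$ and $\mathcal Q$ bounded by $c$. We fix $c$ so large that $\Omega^1_U$ also has such a sequence.

\begin{definition}
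An \emph{admissible surface} is a smooth surface $X\subset U$, transversal to $\Delta$, which is the scheme-theoretic intersection of $M$ with $N-2$ hypersurfaces of the same degree $d>pc$.
\end{definition}

By Bertini's theorem, general hypersurfaces of any degree $d>pc$ cut out an admissible surface. We fix an admissible surface $X$. It is connected by Proposition \ref{prop:groth}, and it is also admissible for $(U,\emptyset)$. Put $D=X\cap\Delta$ and $\Omega_X=\Omega^1_X(\log D)$, and let $I$ be the ideal of $X$ in $U$. Then $I^j/I^{j+1}$ is a sum of copies of $\cO_X(-jd)$, and there is an exact sequence
\begin{equation}\label{eq:conormal}
0\lra\cO_X(-d)^{\oplus(N-2)}\lra\Omega_{|X}\lra\Omega_X\lra0\, .
\end{equation}

\begin{lemma}\label{lem:van}
Let $\cV$ be an $F$--trivial bundle on $X$.
\begin{enumerate}
\item If $\cB$ is bounded by $b$ and $m>b$, then $H^0(X,\cV\otimes\cB(-m))=0$.
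\item If $m>c$, then $H^1(X,\cV(-m))=0$ and $H^0(X,\cV\otimes\Omega_X(-m))=0$.
\item If $m>2c$, then $H^1(X,\cV\otimes\Omega(-m))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pullback by $F$ is injective on sections, so $H^0(\cV(-m))=0$ for $m>0$. This gives (1).

Let $m>c$. The sequence $0\to\cO_X\to F_*\cO_X\to F_*\Omega_X$ is exact. Hence
$$H^1(\cV(-m))\lra H^1((F^*\cV)(-pm))$$
is injective as soon as $H^0(F^*\cV\otimes\Omega_X(-pm))=0$. By \eqref{eq:conormal} and (1), this holds if $H^1((F^*\cV)(-pm-d))=0$. Now consider the assertion
$$(*_i)\qquad H^1((F^{i*}\cV)(-m'))=0\quad\text{for all }m'\geq p^im\, .$$
What we have just said, applied to $F^{i*}\cV$, shows that $(*_{i+1})$ implies $(*_i)$. For large $i$ the bundle $F^{i*}\cV$ is trivial, and $(*_i)$ holds by Serre duality and Serre vanishing. This proves the first half of (2). The second half follows from \eqref{eq:conormal} and (1). Finally (3) follows from \eqref{eq:c}, (1) and (2).
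\end{proof}

\subsection{Extension of connections}

\begin{lemma}\label{lem:ext}
Let $\cW$ be an $F$--trivial bundle on $U$.
\begin{enumerate}
\item The restriction $H^0(U,\cW)\to H^0(X,\cW_{|X})$ is bijective.
\item If $T$ is one of the functors $\mathrm{id}$, $\bigwedge^2$, $F^*$, then the restriction $H^0(U,\cW\otimes T\Omega)\to H^0(X,\cW\otimes T\Omega_X)$ is injective.
\item Every dormant connection on $\cW_{|X}$, with poles along $D$, is the restriction of a dormant connection on $\cW$, with poles along $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:van}, the sheaf $\cW\otimes I^j/I^{j+1}$ has no $H^0$ and no $H^1$ for $j\geq1$. We conclude by Proposition \ref{prop:groth}(1).

(2) The bundle $T\Omega$ is bounded by $pc<d$. By Lemma \ref{lem:van}(1), a section of $\cW\otimes T\Omega$ that vanishes on $X$ vanishes there to all orders, hence is zero. It remains to look at the kernel of $T\Omega_{|X}\to T\Omega_X$. By \eqref{eq:conormal}, it has a filtration whose quotients are among $\cO_X(-d)$, $\cO_X(-2d)$, $\cO_X(-pd)$ and $\Omega_X(-d)$. By Lemma \ref{lem:van}, their tensor products with $\cW$ have no nonzero sections.

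(3) Logarithmic connections on $\cW$ are the sections lying over $1$ in the Atiyah extension
$$0\lra\END(\cW)\otimes\Omega\lra\mathcal J\lra\cO_U\lra0\, .$$
Let $\mathcal J_X$ be the corresponding extension for $\cW_{|X}$ on $(X,D)$. Restriction of connections is a surjection $\mathcal J_{|X}\to\mathcal J_X$ with kernel $\END(\cW)\otimes I/I^2$. By Lemma \ref{lem:van}(2), the given connection lifts to a section of $\mathcal J/I\mathcal J$ over $1$. The obstruction to lifting a section over $1$ from $\mathcal J/I^j\mathcal J$ to $\mathcal J/I^{j+1}\mathcal J$ lies in
$$H^1(X,\END(\cW)\otimes\Omega\otimes I^j/I^{j+1})\, ,$$
which is zero by Lemma \ref{lem:van}(3). Proposition \ref{prop:groth}(1) now gives a logarithmic connection on $\cW$ which restricts to the given one. Its curvature restricts to zero, so it vanishes by (2) applied to $\END(\cW)$. Its $p$--curvature is then a section of $\END(\cW)\otimes F^*\Omega$, and vanishes for the same reason.
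\end{proof}

\begin{proposition}\label{prop:lef}
Assume that $U$ is simply connected. Then so is $X$, and the restriction $\FT\fU\lra\EF\fX$ is an equivalence of tensor categories.
\end{proposition}

\begin{proof}
The first claim is Proposition \ref{prop:groth}(2). Thus $\EF\fX=\FT\fX$ by Lemma \ref{lem:basic}. Morphisms $\cV\to\cV'$ are horizontal sections of $\rho^*\HOM(\cV,\cV')$, so the functor is fully faithful by parts (1) and (2) of Lemma \ref{lem:ext}.

Let $\cV\in\FT\fX$, and suppose that $\rho^*\cV$ extends to an $F$--trivial bundle $\cW$ on $U$. By Lemma \ref{lem:ext}(3) its dormant connection extends too. Hence $\cW$ descends to an $F$--trivial bundle on $\fU$ which restricts to $\cV$.

For the pair $(U,\emptyset)$ we have $\rho=F$. So this argument, by induction on the least $m$ such that $F^{m*}\cV$ is trivial, shows that every $F$--trivial bundle on $X$ extends to an $F$--trivial bundle on $U$. The supposition above therefore always holds.
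\end{proof}

\section{The gerbe of a finitely presented algebra}\label{sec:gerbe}

In this section we fix a finitely presented associative unital $k$--algebra $R$, possibly zero.

\subsection{A group scheme over a flag variety}

After adding generators for subwords of the relations, we may assume that all relations have degree at most $2$. We make them homogeneous with one more generator $e$. This gives a finite dimensional vector space $A_1\ni e$ and a subspace $K\subset A_1\otimes A_1$, containing $e\otimes u-u\otimes e$ for all $u\in A_1$, such that
$$R=T(A_1)/(K,\,e-1)\, .$$
Put $A_2=(A_1\otimes A_1)/K$, and write $uv\in A_2$ for the class of $u\otimes v$.

Let $s=p+1$ and $n=3s$. Consider the finite dimensional algebra
$$\Lambda=\begin{pmatrix}\Mat_s(k)&\Mat_s(A_1)&\Mat_s(A_2)\\0&\Mat_s(k)&\Mat_s(A_1)\\0&0&\Mat_s(k)\end{pmatrix}.$$
Let $\mathfrak q\subset\Mat_n(k)$ be the algebra of block upper triangular matrices of the same shape, and $Q=\mathfrak q^\times$. We define
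$$\iota\,:\,\mathfrak q\lra\Lambda\, ,\qquad\tau\,:\,\Lambda\lra\Mat_n(k)\otimes A_2$$
by multiplying the block in position $(i,j)$ by $e^{j-i}$ and by $e^{2-(j-i)}$ respectively. The map $\iota$ is a morphism of algebras. Since $eu=ue$, the map $\tau$ is a morphism of $\mathfrak q$--bimodules. Its composite with the natural map to $\Mat_n(R)$ is a morphism of algebras.

Let $G$ be the subgroup of the Frobenius kernel of the algebraic group $\Lambda^\times$ on which the three diagonal blocks have determinant $1$. It is a normal subgroup of $\Lambda^\times$, finite of height one. Its Lie algebra $\mathfrak g\subset\Lambda$ consists of the elements whose diagonal blocks have trace zero. The group $Q$ acts on $G$ by conjugation through $\iota$, and we put
$$Y=\GL_n/Q\, ,\qquad\bG=\GL_n\times^QG\, ,\qquad\fY=\B_Y\bG\, .$$
So $Y$ is the variety of flags $W_1\subset W_2\subset k^n$ of dimensions $s$ and $2s$. The group scheme $\bG\to Y$ is Zariski locally constant with fibre $G$, and $\fY$ is its classifying gerbe over $Y$.

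\begin{definition}
We denote by $L$ the restricted Lie algebra generated by the vector space $\fsl_n\otimes A_2$, with the relations expressing that
$$\tau_g\,:\,\mathfrak g\lra L\, ,\qquad x\longmapsto g\,\tau(x)\,g^{-1}$$
is a morphism of restricted Lie algebras for every $g\in\GL_n(k)$.
\end{definition}

\subsection{Representations on trivial bundles}

\begin{proposition}\label{prop:rep}
The tensor category $\Rep L$ is equivalent to the full subcategory of $\Vect\fY$ formed by the representations of $\bG$ whose underlying bundle on $Y$ is trivial. The bundle attached to $V$ is $V\otimes\cO_Y$, and on its fibre at $gQ$ the Lie algebra $\mathfrak g$ acts through $\tau_g$.
\end{proposition}

\begin{proof}
A representation of $\bG$ on $V\otimes\cO_Y$ is an $\cO_Y$--linear map $\Lie\bG\to\End(V)\otimes\cO_Y$ which respects brackets and $p$-th powers. The maps $x\mapsto g\tau(x)g^{-1}$ define a morphism of vector bundles
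$$\tau_Y\,:\,\Lie\bG\lra(\fsl_n\otimes A_2)\otimes\cO_Y\, .$$
By Lemma \ref{lem:linear} below, every $\cO_Y$--linear map $\Lie\bG\to\End(V)\otimes\cO_Y$ is $\theta\circ\tau_Y$ for a unique linear map $\theta:\fsl_n\otimes A_2\to\End(V)$. As $Y$ is reduced, compatibility with brackets and $p$-th powers can be tested at closed points, where it says that $\theta$ respects the relations of $L$. Morphisms between trivial bundles are constant. By the uniqueness of $\theta$, the fibrewise images of $\tau_Y$ span $\fsl_n\otimes A_2$, so a constant map is $\bG$--equivariant if and only if it is $L$--linear.
\end{proof}

\begin{lemma}\label{lem:linear}
Composition with $\tau_Y$ is a bijection from linear forms on $\fsl_n\otimes A_2$ to $\cO_Y$--linear forms on $\Lie\bG$.
\end{lemma}

\begin{proof}
Let $\cS_1,\cS_2,\cS_3$ be the successive quotients of the universal flag. The bundle $\Lie\bG$ has the subbundle $\mathcal C=\HOM(\cS_3,\cS_1)\otimes A_2$, on which $\tau_Y$ is the natural inclusion. The quotient is filtered by copies of $\HOM(\cS_2,\cS_1)$, of $\HOM(\cS_3,\cS_2)$, and of the $\fsl(\cS_i)$.

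None of these last bundles has a nonzero linear form. Indeed, on the Grassmannians in $Y$ where $W_1$ is fixed, $\cS_1$ is trivial and $\cS_2$ is the tautological subbundle, so there is no nonzero map $\cS_1\to\cS_2$. Fixing $W_2$ instead, we see that there is no nonzero map $\cS_2\to\cS_3$. Tautological bundles on Grassmannians have only scalar endomorphisms, and $\fsl(\cS_i)^\vee\simeq\fsl(\cS_i)$ is a complement to the scalars because $p\nmid s$. So $\fsl(\cS_i)^\vee$ has no nonzero section. Hence a linear form on $\Lie\bG$ is determined by its restriction to $\mathcal C$.

It remains to see that a linear form on $\HOM(\cS_3,\cS_1)$ comes from a unique linear form on $\fsl_n$. Pull it back to the variety of flags $\ell\subset W_1\subset W_2\subset H$, where $\ell$ is a line and $H$ a hyperplane, and restrict it to the line subbundle $\HOM(k^n/H,\ell)$. We get a section of the pullback of $\cO(1,1)$ from the incidence divisor $\{\ell\subset H\}$ in $\mathbb P^{n-1}\times\mathbb P^{n-1}$. The projection to this divisor is a bundle of flag varieties, so the section descends. It extends to $\mathbb P^{n-1}\times\mathbb P^{n-1}$, since $H^1(\cO)=0$ there. Thus our form agrees with a linear form on $\Mat_n(k)$ on all maps of rank one, and hence everywhere. Uniqueness holds because nilpotent matrices of rank one span $\fsl_n$.
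\end{proof}

\subsection{Structure of the Lie algebra}

Write $E_{ij}$ for the elementary matrices and $\fsl_n(R)=[\Mat_n(R),\Mat_n(R)]$. This is a restricted Lie subalgebra of $\Mat_n(R)$, generated as a Lie algebra by the $aE_{ij}$ with $i\neq j$. The idempotent
$$f=E_{11}+\dots+E_{pp}\in\Lambda$$
lies in the first diagonal block and has trace zero, so it belongs to $\mathfrak g$. We put $h=\tau_1(f)\in L$.

\begin{proposition}\label{prop:L}\mbox{}
\begin{enumerate}
\item The natural map $\fsl_n\otimes A_2\to\Mat_n(R)$ induces a surjection $\psi:L\to\fsl_n(R)$ with central kernel.
\item If $\mathfrak a\neq L$ is a restricted ideal, then $h\notin\mathfrak a$, and $R$ has a nonzero quotient algebra of dimension at most $\dim L/\mathfrak a$.
\end{enumerate}
\end{proposition}

\begin{proof}
The morphism $\psi$ exists because $\Lambda\to\Mat_n(R)$ is a morphism of algebras. For $i\neq j$ and $u,v\in A_1$, define elements of $L$ by
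$$x_{ij}(u)=E_{ij}\otimes eu\, ,\qquad x_{ij}(u\otimes v)=E_{ij}\otimes uv\, .$$
We claim that they satisfy the Steinberg relations
\begin{align}
[x_{ij}(u),x_{i'j'}(v)]&=0&&\text{if }j\neq i'\text{ and }i\neq j'\, ,\label{eq:S1}\\
[x_{ij}(u),x_{jl}(v)]&=x_{il}(u\otimes v)&&\text{if }i,j,l\text{ are distinct}\, .\label{eq:S2}
\end{align}
By taking for $g$ a permutation matrix, we may distribute the indices among the three blocks as we like. For \eqref{eq:S1}, put $i,i'$ in the first block and $j,j'$ in the third. For \eqref{eq:S2}, put $i,j,l$ in the first, second and third block. In both cases the relation is the image under $\tau_g$ of an identity in $\mathfrak g$.

By Lemma \ref{lem:steinberg}, the $x_{ij}$ extend to $T^+=\bigoplus_{m\geq1}A_1^{\otimes m}$ in such a way that \eqref{eq:S1} and \eqref{eq:S2} remain true. Their common kernel is a two-sided ideal of $T^+$, by \eqref{eq:S2}. It contains $K$ and all the elements $e\otimes u-u$, and the quotient of $T^+$ by the ideal that these generate is $R$. We obtain linear maps
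$$x_{ij}\,:\,R\lra L$$
which satisfy the Steinberg relations, and $\psi(x_{ij}(a))=aE_{ij}$ by \eqref{eq:S2}.

Let $\mathfrak s\subset L$ be the ordinary Lie subalgebra generated by the $x_{ij}(R)$. It is perfect, and contains $E_{ij}\otimes A_2$ for $i\neq j$. The relations of $L$ are invariant under conjugation by $\GL_n(k)$. Conjugating \eqref{eq:S2} by $1+E_{ji}$ gives, for $u,v\in A_1$,
$$[(E_{il}+E_{jl})\otimes eu,\,(E_{lj}-E_{li})\otimes ev]=(E_{ij}-E_{ji}+E_{jj}-E_{ii})\otimes uv\, .$$
So $\mathfrak s$ contains all of $\fsl_n\otimes A_2$. It therefore generates $L$ as a restricted Lie algebra, and the image of $\psi$ is $\fsl_n(R)$. Normalizers and centralizers are restricted subalgebras. Hence $\mathfrak s$ is an ideal of $L$, and an element which centralizes $\mathfrak s$ is central.

Let $z\in\ker\psi$. Then $[z,\mathfrak s]$ lies in $\mathfrak s\cap\ker\psi$, which is central in $\mathfrak s$ by Lemma \ref{lem:central}. The Jacobi identity gives $[z,[\mathfrak s,\mathfrak s]]=0$. This proves (1).

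For (2), let $J$ be the set of $a\in R$ with $x_{ij}(a)\in\mathfrak a$. Taking brackets with the elements $x_{jl}(1)$ and $x_{li}(1)$, we see that $J$ does not depend on $(i,j)$. By \eqref{eq:S2} it is then a two-sided ideal. We have $J\neq R$, since $\mathfrak s$ generates $L$, and $x_{12}$ embeds $R/J$ in $L/\mathfrak a$. Finally, the identity $[f,E_{1n}\otimes e^2]=E_{1n}\otimes e^2$ in $\mathfrak g$ gives $[h,x_{1n}(1)]=x_{1n}(1)$. As $1\notin J$, we get $h\notin\mathfrak a$.
\end{proof}

\begin{corollary}\label{cor:modules}
The Lie algebra $L$ acts nontrivially on some object of $\Rep L$ if and only if $R$ has a nonzero finite dimensional module. If $L$ acts nontrivially on $V$, then so does $h$, and $R$ has a nonzero module of dimension at most $(\dim V)^2$.
\end{corollary}

\begin{proof}
If $V_0$ is a nonzero $R$--module, then $L$ acts nontrivially on $V_0^{\oplus n}$ through $\psi$. For the rest, apply Proposition \ref{prop:L}(2) to the kernel of $L\to\End(V)$.
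\end{proof}

\section{Nori-uniformization of stacks of roots}\label{sec:unif}

We keep the notation of Section \ref{sec:gerbe}. Our task is to replace $\fY$ by a pair to which Proposition \ref{prop:lef} applies.

\subsection{Approximation of the gerbe by a variety}

Put $\varepsilon=1-f$. The group $\Lambda^\times$ acts on the product of spaces of lines
$$Z=\mathbb P(\Lambda f)\times\mathbb P(\Lambda\varepsilon\oplus\Lambda\oplus\Lambda\oplus k)\, ,$$
trivially on the summand $k$ and by left multiplication on the others. So $\bG$ acts over $Y$ on $P=\GL_n\times^QZ$. This is a smooth projective rational variety. In particular $H^0(P,\Omega^1_P)=0$, and $P$ is simply connected \cite[XI 1.2]{SGA1}.

Let $M_0=P/\bG$ be the topological space $P$ with the sheaf of invariant functions. This sheaf contains all $p$-th powers, so $M_0$ is a projective variety and $P\to M_0$ is a finite universal homeomorphism. Let $P_0\subset P$ be the open set of points with trivial stabilizer, and $U_0\subset M_0$ its image. Then $P_0\to U_0$ is a $\bG$--torsor. Hence $U_0$ is smooth and comes with a morphism to $\fY$.

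\begin{proposition}\label{prop:U0}
The complement of $U_0$ in $M_0$ has codimension at least $3$. The variety $U_0$ is simply connected, $H^0(U_0,\cO)=k$, and pullback from $\fY$ is an equivalence $\Rep L\simeq\FT U_0$.
\end{proposition}

\begin{proof}
Let $v_1,v_2$ be the coordinates of a point of $Z$ in the two summands $\Lambda$, and suppose that $v_1\Lambda+v_2\Lambda=\Lambda$. An element of $G$, with values in any $k$--algebra, which fixes the point multiplies $v_1$ and $v_2$ by the same scalar $t$. It is therefore equal to $t$. But then $t^p=t^s=1$, so $t=1$. The supposition can be tested on the diagonal blocks, where it says that three matrices of size $s\times2s$ have rank $s$. It fails in codimension $s+1\geq4$. This proves the first claim.

By purity $P_0$ is simply connected, hence so is $U_0$. We also get that $H^0(P_0,\Omega^1)=0$ and that the direct image of $\cO_{P_0}$ on $Y$ is $\cO_Y$. In particular all functions on $P_0$ are constant.

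The only connection on a trivial bundle on $P_0$ is the trivial one. So, by Cartier descent, every $F$--trivial bundle on $P_0$ is trivial. An $F$--trivial bundle on $U_0$ is thus given by a $\bG$--linearization of some $V\otimes\cO_{P_0}$, that is, by a cocycle $\bG\times_YP_0\to\GL(V)$. By flat base change the cocycle factors through $\bG$, so it is a representation of $\bG$ on $V\otimes\cO_Y$. Conversely, such a representation factors through the Frobenius kernel of $\GL(V)$, so the associated bundle on $\fY$ is $F$--trivial. On both sides the morphisms are the equivariant constant maps. Now apply Proposition \ref{prop:rep}.
\end{proof}

\subsection{Construction of the branch divisor}

Consider the cocharacter $\lambda(t)=\varepsilon+tf$ of $\Lambda^\times$. We have $\lambda^{-1}(G)=\mu_p$, and the Lie algebra of $\lambda(\mu_p)$ is spanned by $f$.

\begin{lemma}\label{lem:chart}
The stack $[P/\bG]$ has an open substack of the form $S\times[\mathbb A^b/\mu_p]$, where $S$ is a smooth variety, $b\geq3$, and $\mu_p$ acts by scalars. There is a point $y\in S\times\{0\}$ over the base point of $Y$ whose stabilizer is $\lambda(\mu_p)\subset G$.
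\end{lemma}

\begin{proof}
Near the base point of $Y$, the stack is the product of an open subset of $Y$ and $[Z/G]$. Consider the morphism $\Lambda^\times\times\Lambda^{\oplus2}\to Z$ given by
$$(u,w_1,w_2)\longmapsto\big([uf],\,[u\varepsilon:uw_1:uw_2:1]\big)\, .$$
Its image is the open set $Z_1$ of points $([\alpha],[\beta:v_1:v_2:1])$ such that $\alpha+\beta$ is invertible. This condition does not depend on the choice of $\alpha$, because $t\alpha+\beta=(\alpha+\beta)\lambda(t)$. Over $Z_1$ the morphism is a $\mathbb G_m$--torsor, for the action $t\cdot(u,w)=(u\lambda(t)^{-1},\lambda(t)w)$. It is equivariant if $G$ acts on $u$ by left multiplication. So, with $H=\Lambda^\times/G$,
$$[Z_1/G]\simeq[(H\times\Lambda^{\oplus2})/\mathbb G_m]\, .$$
Here $H$ is a smooth connected group, on which $\mathbb G_m$ acts by translation through the closed subgroup $\mathbb G_m/\mu_p\simeq\mathbb G_m$. The torsor $H\to H/(\mathbb G_m/\mu_p)$ is trivial over an open neighbourhood $S'$ of the origin. Over $S'$ our stack is
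$$S'\times[\Lambda^{\oplus2}/\mu_p]=S'\times(\varepsilon\Lambda)^{\oplus2}\times[(f\Lambda)^{\oplus2}/\mu_p]\, ,$$
and $\mu_p$ acts on $f\Lambda$ by scalars. We take for $y$ the image of $(u,w)=(1,0)$.
\end{proof}

Let $M$ be the blow-up of $M_0$ at the point $y$.

\begin{proposition}\label{prop:U}
There is a pair $(U,\Delta)$, with $U$ open in $M$ and $\Delta$ irreducible, which has the following properties.
\begin{enumerate}
\item $U\setminus\Delta=U_0$, the complement of $U$ in $M$ has codimension at least $3$, and $U$ is simply connected.
\item The morphism $U_0\to\fY$ extends to the stack of roots $\fU$. The extension maps the stabilizer at any point of $\Delta$ isomorphically onto $\lambda(\mu_p)$.
\item Pullback from $\fY$ is an equivalence $\Rep L\simeq\FT\fU$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z_1,\dots,z_b$ be the coordinates on $\mathbb A^b$. By Lemma \ref{lem:chart}, the point $y$ has a neighbourhood $S\times C$ in $M_0$, where $C$ is the spectrum of the algebra generated by the monomials $z^\nu$ of degree $p$. After shrinking $S$, the ideal of $y$ is generated by the $z^\nu$ and by local parameters $\sigma_1,\dots,\sigma_a$ on $S$.

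Consider the chart of the blow-up of $S\times C$ on which $t=z_j^p$ generates this ideal. It is also the chart of the blow-up of the smooth variety
$$S\times\spec k[t,\,z_i/z_j\ (i\neq j)]$$
along $(\sigma_1,\dots,\sigma_a,t)$ on which $t$ is a generator. So it is smooth, and the exceptional divisor $\{t=0\}$ in it is an affine space. Let $U_1$ be the union of these $b$ charts, and $\Delta\subset U_1$ the exceptional divisor. It is smooth and irreducible, as its $b$ pieces overlap. We have $U_1\setminus\Delta=S\times(C\setminus\{0\})\subset U_0$, and we put $U=U_0\cup U_1$.

The fibre of $M$ over $y$ has homogeneous coordinates $\sigma_i$ and $z^\nu$. Outside $\Delta$ all the coordinates $z_j^p$ vanish, hence so do all the $z^\nu$. This part of the fibre has dimension at most $a-1$, whereas $\dim M=a+b$. Together with Proposition \ref{prop:U0}, this gives the bound on the codimension. The smooth variety $U$ is simply connected because its dense open subset $U_0$ is.

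(2) The varieties $\spec k[z_j^p,z_i/z_j]$ glue to the total space $\widetilde C$ of $\cO(-p)$ on $\mathbb P^{b-1}$. We have a morphism $U_1\to S\times\widetilde C$, and $\Delta$ is the inverse image of the zero section. The stack of roots of $\widetilde C$ along the zero section is $[\widetilde{\mathbb A}/\mu_p]$, where $\widetilde{\mathbb A}$ is the total space of $\cO(-1)$, that is, the blow-up of $\mathbb A^b$ at the origin. We obtain morphisms
$$\sqrt[p]{\Delta/U_1}\lra S\times[\widetilde{\mathbb A}/\mu_p]\lra S\times[\mathbb A^b/\mu_p]\subset[P/\bG]\, .$$
The composite sends $\Delta$ to $y$ and preserves stabilizers there. Away from $\Delta$ it agrees with the open immersion $U_0\to[P/\bG]$. So the two morphisms glue, and we compose with $[P/\bG]\to\fY$.

(3) By Proposition \ref{prop:U0}, it suffices to show that $\FT\fU\to\FT U_0$ is fully faithful. So we must extend to $\fU$ a section over $U_0$ of an $F$--trivial bundle. For large $m$, the bundle becomes trivial after pullback along the faithfully flat morphism $\rho F^m:U\to\fU$. The section becomes constant, because $H^0(U_0,\cO)=k$. It therefore has no pole.
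\end{proof}

\subsection{Characterization of uniformizability in terms of the algebra}

We have now all the ingredients of the main theorem.

\begin{theorem}\label{thm:main}
Let $R$ be a finitely presented algebra over an algebraically closed field $k$ of characteristic $p>0$, and let $L$ be the central extension of $\fsl_{3p+3}(R)$ defined in Section \ref{sec:gerbe}. There are smooth projective surfaces $X$ and $X'$, and a smooth connected curve $D\subset X$ with stack of roots $\fX=\sqrt[p]{D/X}$, such that the following holds.
\begin{enumerate}
\item There are $k$--linear tensor equivalences $$\EF\fX\simeq\Rep L\simeq\EF X'\, .$$
\item The gerbe $\pi_{X/k}$ is trivial, and $X'$ is simply connected.
\item If $R$ has a nonzero finite dimensional module, then $\fX$ is Nori-uniformizable and $\pi_{X'/k}$ is nontrivial.
\item If $R$ has no such module, then $\pi_{\fX/k}$ and $\pi_{X'/k}$ are trivial, and $\fX$ is not Nori-uniformizable.
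\end{enumerate}
\end{theorem}

\begin{proof}
Let $X\subset M$ be a general admissible surface for $(U,\Delta)$, and $X'\subset M_0$ an admissible surface for $(U_0,\emptyset)$. The smooth curve $D=X\cap\Delta$ is a general complete intersection in the closure of $\Delta$, so it is nonempty and irreducible. Propositions \ref{prop:lef}, \ref{prop:U0} and \ref{prop:U} give (1), and show that $X'$ is simply connected.

Let $\cV\in\EF\fX$ correspond to $V\in\Rep L$. By Propositions \ref{prop:rep} and \ref{prop:U}(2), the fibre of $\cV$ at a point of $D$ is $V$, and a generator of the Lie algebra of the stabilizer acts on it by $h$. By Corollary \ref{cor:modules}, the stabilizer therefore acts trivially only if $\cV$ is trivial. This applies to $\varphi^*\cW$ for every $\cW\in\EF X$, and shows that $\cW=\varphi_*\varphi^*\cW$ is trivial. This proves (2). Parts (3) and (4) follow from Corollary \ref{cor:modules} and Lemma \ref{lem:basic}(2).
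\end{proof}

\begin{remark}
By (1), the Nori fundamental group scheme of $\fX$ and of $X'$ is the inverse limit of the groups of height one whose Lie algebras are the finite dimensional restricted quotients of $L$. It is infinite, for instance, when $R=k[t]$. It has no nontrivial abelian quotient, since $L$ is generated by the perfect subalgebra $\mathfrak s$. So $\fX$ is never uniformized by a solvable group scheme, and the abelian criterion of \cite{BB2} does not distinguish between cases (3) and (4).
\end{remark}

\subsection{Undecidability}

In the next statement, projective varieties are given by homogeneous equations.

\begin{theorem}\label{thm:undec}
Let $p$ be a prime and $k=\overline{\mathbb F}_p$. Consider pairs $(X,D)$, where $X$ is a smooth projective surface with trivial Nori fundamental gerbe and $D$ is a smooth connected curve.
\begin{enumerate}
\item No algorithm decides, for all such pairs, whether $\sqrt[p]{D/X}$ is Nori-uniformizable.
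\item No algorithm computes, for all such pairs, an integer $r$ with the property that $\sqrt[p]{D/X}$, if it is Nori-uniformizable, is uniformized by a group scheme of order at most $r$.
\end{enumerate}
Moreover, no algorithm decides whether a simply connected smooth projective surface over $k$ has trivial Nori fundamental gerbe.
\end{theorem}

\begin{proof}
Bridson and Wilton, building on work of Slobodskoi, proved that no algorithm decides whether a finitely presented group has a nontrivial finite quotient \cite[Theorem A]{BW}. Let $\Gamma$ be a finitely presented group with generators $\gamma_i$. Let $R$ be obtained from the group algebra $k[\Gamma]$ by adjoining free variables $a_i,b_i,a'_i,b'_i$ and the single relation
$$\sum_i\big(a_i(\gamma_i-1)b_i+a'_i(\gamma_i-1)b'_i\big)=1\, .$$
On a nonzero finite dimensional $R$--module, $\Gamma$ acts nontrivially, and through a finite group since $k=\overline{\mathbb F}_p$. Conversely, let $V$ be the regular representation of a nontrivial finite quotient of $\Gamma$. Some $\gamma_i$ permutes its basis without fixed points, so $\gamma_i-1$ has rank at least $\frac12\dim V$. The identity of $V$ is then a sum of two operators which factor through $\gamma_i-1$, and $V$ becomes an $R$--module. Thus it is undecidable whether a finitely presented $k$--algebra has a nonzero finite dimensional module.

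Next, $X$, $D$ and $X'$ can be computed from a presentation of $R$. Indeed, $A_2$ and $\Lambda$ are obtained by linear algebra. The variety $P$, the point $y$ and the action of $\Lie\bG$ by vector fields are explicit. On an affine chart of $P$, the ring of invariants is the kernel of a linear map between finite modules over the ring of $p$-th powers. So $M_0$, the blow-up $M$, projective embeddings of both, the subsets $U_0$, $U$, $\Delta$ and the sequences \eqref{eq:c} are all obtained by standard computations with Gr\"obner bases. We then run through all tuples of $N-2$ forms of degree $pc+1$ until we meet an admissible surface, with $D$ connected in the case of $X$. These conditions are decidable, and the search ends by Bertini's theorem.

Part (1) and the last assertion now follow from Theorem \ref{thm:main}. If $\fX$ is uniformized by a group scheme of order at most $r$, it carries a nontrivial essentially finite bundle of rank at most $r$. By Corollary \ref{cor:modules}, the algebra $R$ then has a nonzero module of dimension at most $r^2$. The existence of a module of given dimension is the solvability of a system of polynomial equations over $k$, which is decidable. This proves (2).
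\end{proof}

\subsection{Behaviour in families}

\begin{proposition}\label{prop:family}
Let $R$ be a $k[t]$--algebra with a presentation as in Section \ref{sec:gerbe}, in which $A_1$ and $A_2$ are free $k[t]$--modules of finite rank. Every closed point $t_0\in\mathbb A^1$ has an open neighbourhood $B$ over which there are smooth projective families $D\subset X$ and $X'$ such that, for each geometric point of $B$, the fibres satisfy the conclusions of Theorem \ref{thm:main} for the corresponding fibre of $R$.
\end{proposition}

\begin{proof}
The algebra $\Lambda$, the group $\bG$, the scheme $P$ and the section $y$ are defined over $\mathbb A^1$. Over a small enough $B$, so is the chart of Lemma \ref{lem:chart}. Form $M_0=P/\bG$ and its blow-up $M$ along $y$. These constructions commute with base change over the free locus and over the chart $S\times C$. Hence $U_0$, $U$ and $\Delta$ are smooth over $B$, and their geometric fibres are the varieties attached above to the fibres of $R$. The reduced fibres of $M_0$ and $M$ are projective varieties which contain those of $U_0$ and $U$ with complements of codimension at least $3$.

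Choose the sequences \eqref{eq:c} for the relative differentials, so that one integer $c$ works for all fibres. Choose hypersurfaces which cut out general admissible surfaces in the fibres over $t_0$. By properness and the Jacobian criterion, after shrinking $B$ they cut out smooth families $X$, $D$ and $X'$, and the surfaces are admissible in every fibre. The fibres of $D$ are connected, since one of them is. The proof of Theorem \ref{thm:main} applies to each geometric fibre.
\end{proof}

\begin{example}
Take $R=k[t,x]/(tx-1)$ and $t_0=0$. The fibres of $\fX$ and $X'$ over $0$ have trivial Nori fundamental gerbe. All other fibres have a nontrivial one, and those of $\fX$ are Nori-uniformizable.
\end{example}

\begin{example}\label{ex:torus}
Take $k=\overline{\mathbb F}_p$, a base $B$ not containing $0$, and
$$R=k[t]\langle x,x',z,z'\rangle/(xx'-1,\ zz'-1,\ xz-tzx)\, .$$
If a fibre of $R$ has a module of dimension $m>0$, then taking determinants gives $t^m=1$. Conversely, if $t$ is a root of unity, a diagonal matrix and a cyclic permutation give such a module. Hence every closed fibre of $\fX$ is Nori-uniformizable, while the geometric generic fibre has no nontrivial finite torsor. Likewise, the Nori fundamental gerbe is trivial for the geometric generic fibre of $X'$, and for none of its closed fibres. So neither property is constructible. By contrast, \'etale simple connectedness passes from the geometric generic fibre of a smooth projective family to all fibres \cite[X]{SGA1}.
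\end{example}

\appendix

\section{Cartier descent on stacks of roots}

The following logarithmic form of Cartier's theorem is known (compare \cite{barz}). We give the short proof in our setting.

\begin{proposition}\label{prop:cartier}
Let $(X,D)$ be a pair. The morphism $\rho:X\to\fX$ is finite and faithfully flat, and $\rho^*$ is a tensor equivalence from $\Vect\fX$ to the category of vector bundles on $X$ with a dormant connection. It commutes with restriction to smooth subvarieties transversal to $D$.
\end{proposition}

\begin{proof}
Away from $D$ this is Cartier's theorem \cite[Theorem 5.1]{katz}. Near a point of $D$, choose \'etale coordinates $t_1,\dots,t_N$ with $D=\{t_1=0\}$. Up to the Frobenius automorphism of $k$, the morphism $\rho$ is a base change of the product of $\mathbb A^1\to[\mathbb A^1/\mu_p]$ and of the maps $t_i\mapsto t_i^p$ for $i\geq2$. So it is a torsor under $\mu_p\times\alpha_p^{N-1}$, whose Lie algebra acts by $t_1\partial_1,\partial_2,\dots,\partial_N$. A descent datum on a vector bundle is thus a lift of these derivations to commuting operators $\nabla_i$, with $\nabla_1^p=\nabla_1$ and $\nabla_i^p=0$ for $i\geq2$. This is the same as a dormant connection. Away from $D$ it is Cartier's connection. As $X\setminus D$ is dense, the local constructions glue and commute with restriction.
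\end{proof}

\section{The Lefschetz conditions of Grothendieck}

We use Grothendieck's theorem for a plane $\Pi\subset\mathbb P^N$ \cite[Chapter IV, Theorem 1.5]{hartshorne}. It says that every vector bundle on the formal completion along $\Pi$ comes from an open neighbourhood $T$ of $\Pi$, and that a vector bundle on such a neighbourhood has the same sections as its completion. Note that $\mathbb P^N\setminus T$ has codimension at least $3$.

\begin{proposition}\label{prop:groth}
Let $X\subset U\subset M$ be an admissible surface, with ideal $I$.
\begin{enumerate}
\item For every vector bundle $\cB$ on $U$, we have $H^0(U,\cB)=\varprojlim_jH^0(U,\cB/I^j\cB)$. In particular $X$ is connected.
\item If $U$ is simply connected, then so is $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add to the equations of $X$ three forms of the same degree with no common zero on $X$. We get a finite morphism $q:M\to\mathbb P^N$ such that $X$ is the inverse image of a plane $\Pi$. For any small enough neighbourhood $T$ of $\Pi$, the open set $q^{-1}(T)$ lies in $U$, is flat over $T$, and has complement of codimension at least $3$. Part (1) follows from Grothendieck's theorem applied to $q_*\cB$.

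A finite \'etale cover of $X$ lifts uniquely to all infinitesimal neighbourhoods. The direct images under $q$ of the structure sheaves of these lifts form a locally free sheaf of algebras on the formal completion along $\Pi$, which receives a morphism from the completion of $q_*\cO$. By Grothendieck's theorem, these data come from some $T$. They define a finite scheme over $q^{-1}(T)$, which is \'etale along $X$, hence \'etale after shrinking $T$. By purity it extends to an \'etale cover of $U$. This proves (2).
\end{proof}

\section{Steinberg relations}

In this appendix $n\geq5$, and $\mathfrak l$ is a Lie algebra. The first lemma follows the method of \cite{KM}.

\begin{lemma}\label{lem:steinberg}
For distinct $i,j\in\{1,\dots,n\}$, let $x_{ij}:A_1\oplus A_1^{\otimes2}\to\mathfrak l$ be linear maps satisfying \eqref{eq:S1} and \eqref{eq:S2} for $u,v\in A_1$. Then they extend to linear maps on $T^+$ satisfying these relations for all $u,v\in T^+$.
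\end{lemma}

\begin{proof}
Suppose that the maps are defined in degrees at most $m$, where $m\geq2$, and that the relations hold when $\deg u+\deg v\leq m$. We treat total degree $m+1$, and may work with pure tensors.

In \eqref{eq:S1} we may assume by symmetry that $u=u'\otimes u''$, with both factors of positive degree. Choose an index $r\notin\{i,j,i',j'\}$. Then $x_{ij}(u)=[x_{ir}(u'),x_{rj}(u'')]$, and both entries commute with $x_{i'j'}(v)$. This proves \eqref{eq:S1}.

Fix $i\neq l$. For $1\leq\alpha\leq m$ and $j\notin\{i,l\}$, define a linear map on $A_1^{\otimes(m+1)}$ by
$$\xi_{\alpha,j}(u\otimes v)=[x_{ij}(u),x_{jl}(v)]\, ,\qquad\deg u=\alpha\, .$$
If $i,j,r,l$ are distinct and $u,v,w$ have positive degrees adding up to $m+1$, then $x_{ij}(u)$ commutes with $x_{rl}(w)$. The Jacobi identity gives
$$[x_{ij}(u),[x_{jr}(v),x_{rl}(w)]]=[[x_{ij}(u),x_{jr}(v)],x_{rl}(w)]\, .$$
So $\xi_{\alpha,j}=\xi_{\beta,r}$ whenever $\alpha\neq\beta$ and $j\neq r$. There are at least two values of $\alpha$ and three values of $j$, so all the $\xi_{\alpha,j}$ coincide. We take their common value as the definition of $x_{il}$ in degree $m+1$.
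\end{proof}

The second lemma is the centrality of the kernel of the Steinberg Lie algebra (see \cite{KL}).

\begin{lemma}\label{lem:central}
Suppose that $\mathfrak l$ is generated by the images of linear maps $x_{ij}:R\to\mathfrak l$ satisfying the Steinberg relations. If $\psi:\mathfrak l\to\Mat_n(R)$ is a morphism of Lie algebras with $\psi(x_{ij}(a))=aE_{ij}$, then $\ker\psi$ is central.
\end{lemma}

\begin{proof}
Let $\mathfrak h$ be the span of the elements $[x_{ij}(a),x_{ji}(b)]$. Such an element normalizes every subspace $x_{lr}(R)$. For $\{l,r\}\neq\{i,j\}$ this follows from the Jacobi identity, and the remaining case reduces to that one by writing $x_{lr}(c)$ as a bracket through a third index. Hence $\mathfrak l=\mathfrak h+\sum x_{ij}(R)$. As $\psi(\mathfrak h)$ consists of diagonal matrices, $\ker\psi\subset\mathfrak h$. So $[\ker\psi,x_{ij}(R)]$ lies in $x_{ij}(R)\cap\ker\psi$, which is zero.
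\end{proof}

\end{document}
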